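\documentclass[10pt,twocolumn,twoside]{IEEEtran}

\usepackage{cite,enumerate,amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\SFM}{\mathrm{SFM}}
\newcommand{\Pat}{\mathcal{P}}
\newcommand{\Qat}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\TX}{\tilde{\mathcal{X}}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\RACO}{R_{\mathrm{ACO}}}
\newcommand{\RNCO}{R_{\mathrm{NCO}}}

\begin{document}

\title{Simplifying the Parametric Approach to Communication for Omniscience}
\author{Claude}
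\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In communication for omniscience (CO), each user in a finite set $V$ holds one component of a random source, and the users broadcast until all of them know every component. Ding, Sadeghi and Rakotoarivelo proved a strict strong map property for this problem. They deduced that the minimum sum-rate, an optimal rate vector and the whole principal sequence of partitions (PSP) can be found in $O(|V|\cdot\SFM(|V|))$ time, where SFM stands for submodular function minimization. This paper gives a short proof of both results for every submodular function. The strong map property follows by comparing a tight constraint with a satisfied one. For the time bound, we raise the rate of one user per block as the sum-rate estimate grows. This yields the structure of the PSP and a closed-form rate vector that is monotone in each coordinate. Adding a user then reduces to two standard parametric SFM tasks, so no new search for critical points has to be designed or analyzed.
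\end{abstract}

\section{Introduction}

Suppose that the components of a discrete memoryless source are spread over a finite set $V$ of users who share a noiseless broadcast channel. \emph{Communication for omniscience} (CO), introduced by Csisz\'ar and Narayan \cite{CN04}, asks how little the users can transmit in total if each of them is to learn the whole source. The answer also determines the secret capacity. With linear sources and integer rates, the question becomes coded cooperative data exchange \cite{CW14,Milo16}.

The minimum sum-rate is a critical point of the \emph{principal sequence of partitions} (PSP) of the entropy function \cite{Chan15,Ding18}. The PSP is defined for any submodular function \cite{Nar91} and also governs network strength \cite{Cun85} and hierarchical clustering \cite{NKI10,Chan16}. The classical way to compute it takes $O(|V|^2)$ submodular function minimizations (SFM). Kolmogorov \cite{Kol10} showed that, for graphs, $|V|$ parametric maximum flows suffice. Ding, Sadeghi and Rakotoarivelo \cite{DSR} obtained the bound $O(|V|\cdot\SFM(|V|))$ in general. Their parametric (PAR) algorithm adds one user at a time and treats all estimates $\alpha$ of the minimum sum-rate together. It rests on a strict strong map property \cite[Theorem~III.5]{DSR} of the coordinate saturation capacity (CoordSatCap) algorithm in \cite{Ding18}.

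The argument in \cite{DSR} imports the theory of the PSP, the analysis of CoordSatCap and the structure theorems for strict strong map sequences. Moreover, the functions it minimizes are only piecewise linear in $\alpha$, and their domain changes with $\alpha$. It therefore needs its own recursive search for critical points \cite[Algorithm~3, Appendices~A and~C]{DSR}, which must then be built into a push-relabel algorithm \cite[Appendix~D]{DSR}. Kolmogorov's method has a fixed domain, but it must maintain a monotone rate vector through every update, and its functions are still piecewise linear. Its extension to general submodular functions uses another search, with a sufficiently small perturbation \cite[Appendix~E]{DSR}.

\subsection{Contributions}

We reprove the strict strong map property (Theorem~\ref{theo:strong}) and the time bound (Theorem~\ref{theo:main}) without these ingredients. The proofs cover every submodular function, every ordering of the users and every real $\alpha$, and they recover the full output of PAR after each iteration. There are two simplifications.

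First, a monotone rate vector can be \emph{read off} from the PSP by formula \eqref{eq:monotone}. A one-paragraph argument proves both this formula and the chain structure of the PSP. No rate vector is carried between iterations, so there is no update rule to verify.

Second, a new user is added by first solving its SFM problem at the \emph{old} critical points, which are already known. Between two of these points the problem is linear in $\alpha$ and is solved by one minimum-norm base. These subproblems involve disjoint sets of users, so together they cost one SFM.

The strong map property is proved from the definition of submodularity. The time bound uses one outside result, the parametric SFM of \cite{FI03,Nag07} stated in Theorem~\ref{theo:psfm}. The bound in \cite{DSR} relies on the same algorithms; here they are called unmodified.

Several ideas come from earlier work. The use of tight sets in Lemma~\ref{lemma:tight} is standard \cite{Nar91,NKI10,Ding18}. Replacing the greedy rate vector by a monotone one with capped coordinates is Kolmogorov's idea \cite{Kol10}. The process in the proof of Lemma~\ref{lemma:sweep} is a variant of the rate schedule of Tyagi and Watanabe \cite{TW17}, in which a group that reaches local omniscience goes on as one user. Nondecreasing rates also occur in successive omniscience \cite{DSR2}. Chan, Al-Bashabsheh and Zhou \cite{CAZ17} used minimum-norm bases to find the partitions of the PSP one at a time.

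\subsection{Organization}

Section~\ref{sec:model} sets up the problem and states the result that we cite. Section~\ref{sec:par} gives the proofs. Sections~\ref{sec:related} and~\ref{sec:distr} cover the related problems and distributed computation.

\section{System Model}
\label{sec:model}

Fix any ordering of the users and label them accordingly, so that $V=\{1,\dots,n\}$ with $n>1$. Put $V_i=\{1,\dots,i\}$. Let $H(X)$ be the joint entropy of the components held by $X\subseteq V$. For a vector $\rv$, write $r(X)=\sum_{j\in X}r_j$.

\subsection{Minimum Sum-rate Problem}

A rate vector $\rv\in\Real^V$ is \emph{achievable} if \cite{CN04}
\begin{equation}\label{eq:SW}
r(V\setminus X)\ge H(V)-H(X),\quad \emptyset\ne X\subseteq V.
\end{equation}
In the asymptotic model we seek $\RACO(V)$, the least $r(V)$ of an achievable vector, and a vector that attains it. In the non-asymptotic model, $H$ is integer-valued and $\rv$ must be integral, and the minimum is denoted by $\RNCO(V)$.

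\subsection{Existing Results}

\subsubsection{Preliminaries}

Throughout, $f\colon 2^V\to\Real$ is \emph{submodular}:
\[
f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y).
\]
In CO, $f=H$. We abbreviate $X\cup\{i\}$ to $X+i$ and write $\TX$ for the union of a family $\X$ of sets. The members of a partition are its \emph{blocks}, and $\Pat\preceq\Pat'$ means that $\Pat$ refines $\Pat'$.

Two set functions form a \emph{strong map} $h\to h'$ if
\[
h(Y)-h(X)\ge h'(Y)-h'(X)
\]
for all $X\subsetneq Y$ in both domains. It is \emph{strict}, written $h\twoheadrightarrow h'$, if all these inequalities are strict.

\subsubsection{Dilworth Truncation and PSP}

For $\alpha\in\Real$ and nonempty $X$, let
\[
f_\alpha(X)=\alpha-f(V)+f(X),
\]
and let $f_\alpha[\X]=\sum_{C\in\X}f_\alpha(C)$. For nonempty $W\subseteq V$, the \emph{Dilworth truncation} $\hat f_\alpha(W)$ is the minimum of $f_\alpha[\Pat]$ over the partitions $\Pat$ of $W$. We set $\hat f_\alpha(\emptyset)=0$. A partition that attains the minimum is \emph{optimal at $\alpha$}.

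We denote the finest optimal partition by $\Qat_{\alpha,W}$ and the coarsest by $\Pat_{\alpha,W}$. As $\alpha$ varies, they run through a chain, which is the PSP of $W$ \cite{Nar91}. The values of $\alpha$ at which they change are its \emph{critical points}. We do not assume these facts; Lemmas~\ref{lemma:tight} and~\ref{lemma:sweep} prove them.

\subsubsection{CoordSatCap Algorithm}

Algorithm~\ref{algo:sat} handles a single $\alpha$. It defines the functions $g_\alpha$ of the strong map theorem and the rate vector $\rv_\alpha$. The task of PAR is to find $\rv_\alpha$ and $\Qat_{\alpha,V_i}$ for all $\alpha$ and $i$.

\begin{algorithm}[t]
\small
\caption{CoordSatCap \cite{Ding18}, \cite[Algorithm~1]{DSR}}
\label{algo:sat}
Set $r_{\alpha,j}:=\alpha-f(V)$ for all $j\in V$, and $\A:=\emptyset$\;
\For{$i=1$ \KwTo $n$}{
Add the block $\{i\}$ to $\A$\;
Define $g_\alpha(X):=f_\alpha(X)-r_\alpha(X)$ on the nonempty unions $X$ of blocks of $\A$\;
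Among the unions that contain $i$, find the smallest minimizer $U$ of $g_\alpha$\;
Add $g_\alpha(U)$ to $r_{\alpha,i}$ and merge the blocks inside $U$\;
}
\Return $\rv_\alpha$ and $\A$\;
\end{algorithm}

\subsubsection{Parametric SFM}

As in \cite{DSR}, $\SFM(n)$ is the time bound of an SFM algorithm that has a parametric version. If one function evaluation takes time $\gamma$, then $\SFM(n)=n^c(\gamma+n)$, with $c=7$ in \cite{FI03} and $c=5$ in \cite{Nag07}.

\begin{theorem}[\cite{FI03,Nag07}]\label{theo:psfm}
Let $D$ be a set of size $d$. Each of the following takes $O(\SFM(d))$ time in total.
\begin{enumerate}[(a)]
\item Given submodular functions $h_1\to\dots\to h_m$ on $2^D$ with $m\le d$, find a minimizer of each.
\item Given a submodular function $e$ on $2^D$ with $e(\emptyset)=0$, find the vector $\zv\in\Real^D$ such that, for every $\alpha$, the largest minimizer of $e(X)-\alpha|X|$ is $\{j\colon z_j\le\alpha\}$.
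\end{enumerate}
\end{theorem}

The vector in (b) is Fujishige's \emph{minimum-norm base} of $e$, also called its lexicographically optimal base \cite{Fuj80}, \cite[Section~7.1]{Fuj05}.

\section{Parametric Approach}
\label{sec:par}

We begin with a fixed $\alpha$ and deduce the strong map property. We then let $\alpha$ grow to obtain the monotone rate vector, and use this vector to add one user for all $\alpha$ at once.

\subsection{Observations}

Given $\alpha$ and $\xv\in\Real^W$, the \emph{slack} of a nonempty $X\subseteq W$ is $f_\alpha(X)-x(X)$. A set of slack zero is \emph{tight}. We call $\xv$ an \emph{$\alpha$-base} of $W$ if no slack is negative and the tight sets cover $W$.

\begin{lemma}[tight sets]\label{lemma:tight}
Let $\xv$ be an $\alpha$-base of $W$.
\begin{enumerate}[(a)]
\item If two tight sets meet, their union and intersection are tight.
\item We have $x(W)=\hat f_\alpha(W)$, and a partition is optimal exactly when its blocks are tight. The maximal tight sets form $\Pat_{\alpha,W}$.
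\item Let $W=V_{i-1}$ and $h(X)=f(X+i)-x(X)$ for $X\subseteq W$. Setting $x_i=\alpha-f(V)+\min h$ gives an $\alpha$-base of $V_i$, in which $X+i$ is tight exactly when $X$ minimizes $h$.
\item In (c), merging $i$ with the blocks of $\Pat_{\alpha,W}$ that meet a given minimizer of $h$ yields an optimal partition of $V_i$. The largest minimizer is a union of blocks of $\Pat_{\alpha,W}$ and yields $\Pat_{\alpha,V_i}$.
\end{enumerate}
\end{lemma}

The short proof is in the Appendix. By (b), an $\alpha$-base of $V$ lies in the polyhedron denoted by $B(\hat f_\alpha)$ in \cite{DSR}.

\begin{proposition}\label{prop:greedy}
After iteration $i$ of Algorithm~\ref{algo:sat}, the restriction of $\rv_\alpha$ to $V_i$ is an $\alpha$-base and the blocks of $\A$ are tight. Hence the returned vector is given by
\begin{equation}\label{eq:greedy}
r_{\alpha,i}=\hat f_\alpha(V_i)-\hat f_\alpha(V_{i-1}).
\end{equation}
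\end{proposition}
\begin{IEEEproof}
The case $i=1$ is clear. For $i>1$, apply Lemma~\ref{lemma:tight} to $\rv_\alpha$ on $V_{i-1}$, so that $g_\alpha(X+i)=h(X)$. The largest minimizer of $h$ is a union of maximal tight sets, and thus of blocks of $\A$. So $g_\alpha(U)=\min h$, the update is that of Lemma~\ref{lemma:tight}(c), and $U$ becomes tight. Lemma~\ref{lemma:tight}(b) gives \eqref{eq:greedy}.
\end{IEEEproof}

\subsection{Strong Map Property}

\begin{theorem}[{\cite[Theorem~III.5]{DSR}}]\label{theo:strong}
If $\alpha<\alpha'$, then $g_\alpha\twoheadrightarrow g_{\alpha'}$ in every iteration $i$ of Algorithm~\ref{algo:sat}.\footnote{The sets compared in \cite{DSR} are those that contain $i$. They form a lattice on which $g_\alpha$ is submodular. The proof below allows all nonempty sets in both domains.}
\end{theorem}
\begin{IEEEproof}
For $X\subsetneq Y$ in both domains,
\[
g_\alpha(Y)-g_\alpha(X)=f(Y)-f(X)-r_\alpha(Y\setminus X),
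\]
and likewise for $\alpha'$. The set $Y\setminus X$ is a nonempty union of blocks $C$ of the run at $\alpha'$, so it suffices to show $r_\alpha(C)<r_{\alpha'}(C)$ for each of them. For $C=\{i\}$ this holds by the initialization. For the other blocks, Proposition~\ref{prop:greedy} gives $r_\alpha(C)\le f_\alpha(C)<f_{\alpha'}(C)=r_{\alpha'}(C)$.
\end{IEEEproof}

Theorem~\ref{theo:psfm}(a) asks for a strong map on \emph{all} subsets of one ground set. The vector $\rv_\alpha$ does not provide this, because its coordinates can decrease in $\alpha$. However, Lemma~\ref{lemma:tight} accepts any $\alpha$-base, and the next lemma supplies a monotone one. Call the largest user in a block its \emph{leader}.

\begin{lemma}[monotone base]\label{lemma:sweep}
Let $\emptyset\ne W\subseteq V$.
\begin{enumerate}[(a)]
\item As $\alpha$ grows, $\Pat_{\alpha,W}$ is a right-continuous step function that goes from the singletons to $\{W\}$ by merging blocks. In particular, it has fewer than $|W|$ critical points.
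\item Let $\tau_j$ be the first $\alpha$ at which $j$ is not a leader in $\Pat_{\alpha,W}$, with $\tau_{\max W}=+\infty$. For every $\alpha$,
\begin{equation}\label{eq:monotone}
x_{\alpha,j}=\min\{\alpha,\tau_j\}-f(V)+f(\{j\})
\end{equation}
defines an $\alpha$-base $\xv_\alpha$ of $W$.
\item $\Qat_{\alpha,W}=\Pat_{\beta,W}$ for all $\beta<\alpha$ close enough to $\alpha$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For all sufficiently negative $\alpha$, the vector $x_j=f_\alpha(\{j\})$ is an $\alpha$-base in which only the singletons are tight. Starting there, increase $\alpha$ and the rate of every leader at unit speed, and keep the other rates fixed. The slack of a set with $\ell$ leaders changes at speed $1-\ell$. So the blocks stay tight, and only sets with two or more leaders lose slack. These sets lie in no block, so their slack is positive. Hence $\xv$ remains an $\alpha$-base, and its maximal tight sets do not change until one of these sets becomes tight. This happens after a finite positive time, unless only one block is left. At that moment some blocks merge. We continue with the new leaders, which are among the old ones. This proves (a) and (b).

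For (c), the blocks in force just before $\alpha$ are still tight at $\alpha$, so they form an optimal partition. Suppose that another optimal partition splits one of them. By Lemma~\ref{lemma:tight}(a) and (b), all the pieces are tight at $\alpha$. But some piece misses the leader, so its slack was nonnegative and strictly increasing just before $\alpha$. This is a contradiction.
\end{IEEEproof}

For $W=V_{i-1}$, define the submodular functions
\begin{equation}\label{eq:h}
h_\alpha(X)=f(X+i)-x_\alpha(X),\quad X\subseteq V_{i-1}.
\end{equation}
Each coordinate in \eqref{eq:monotone} is nondecreasing in $\alpha$, so
\begin{equation}\label{eq:strong}
h_\alpha\to h_{\alpha'}\ \text{ on } 2^{V_{i-1}}\text{ whenever }\alpha<\alpha'.
\end{equation}

\begin{example}\label{ex:one}
Take the source of \cite[Example~III.2]{DSR}, relabeled in the order used there. Users $1,\dots,5$ hold the independent uniform bits
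\[
\mathsf{abcdfgij},\quad \mathsf{abcfij},\quad \mathsf{efhi},\quad \mathsf{bcej},\quad \mathsf{bcdhi},
\]
so $H(V)=10$. In $V_4$, users $1$ and $2$ merge at $\alpha=4$, and all users merge at $\alpha=7$. Thus $\tau=(4,7,7,+\infty)$, and $\xv_\alpha$ is
\[
(\min\{\alpha,4\}-2,\ \min\{\alpha,7\}-4,\ \min\{\alpha,7\}-6,\ \alpha-6).
\]
In contrast, $r_{\alpha,4}=8-\alpha$ decreases on $[7,8]$.
\end{example}

\subsection{Parametric Algorithm}

Algorithm~\ref{algo:par} turns the PSP of $V_{i-1}$ into that of $V_i$. Step~\ref{step:old} locates the block of user $i$ at the old critical points, and step~\ref{step:norm} fills in the intervals between them. Step~\ref{step:norm} uses the submodular functions
\begin{equation}\label{eq:e}
e_k(\X)=f\big((S_k\cup\TX)+i\big)-f(S_k+i)-f_0[\X]
\end{equation}
for $\X\subseteq\D_k$, where $S_k$ and $\D_k$ are defined in the algorithm and $f_0$ is $f_\alpha$ at $\alpha=0$.

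\begin{algorithm}[t]
\small
\caption{PSP by minimum-norm bases}
\label{algo:par}
Set $\Pat_{\alpha,V_1}:=\{\{1\}\}$ for all $\alpha$\;
\For{$i=2$ \KwTo $n$}{
Let $\mu_1<\dots<\mu_m$ be the critical points of $V_{i-1}$, with $\mu_0:=-\infty$ and $\mu_{m+1}:=+\infty$. Let $\Pat_k$ be the value of $\Pat_{\alpha,V_{i-1}}$ for $\mu_k\le\alpha<\mu_{k+1}$\;
Minimize $h_{\mu_1},\dots,h_{\mu_m}$, given by \eqref{eq:monotone} and \eqref{eq:h}. Let $S_k$ be the union of the blocks of $\Pat_k$ that meet the minimizer found for $h_{\mu_k}$. Set $S_0:=\emptyset$ and $S_{m+1}:=V_{i-1}$\label{step:old}\;
\For{$k=0$ \KwTo $m$}{
Let $\D_k:=\{C\in\Pat_k\colon C\subseteq S_{k+1}\setminus S_k\}$, and find the minimum-norm base $\zv$ of $e_k$ in \eqref{eq:e}\label{step:norm}\;
For $\mu_k\le\alpha<\mu_{k+1}$, obtain $\Pat_{\alpha,V_i}$ from $\Pat_k$ by merging $i$, $S_k$ and all $C\in\D_k$ with $z_C\le\alpha$\label{step:merge}\;
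}
}
\Return $\Pat_{\alpha,V_i}$ for all $\alpha$ and $i$\;
\end{algorithm}

\begin{lemma}\label{lemma:correct}
In each iteration of Algorithm~\ref{algo:par}, we have $S_0\subseteq\dots\subseteq S_{m+1}$, and step~\ref{step:merge} gives the coarsest optimal partition of $V_i$.
\end{lemma}
\begin{IEEEproof}
Let $T_\alpha$ be the largest minimizer of $h_\alpha$. By Lemma~\ref{lemma:tight}(d), $T_\alpha+i$ is a block of $\Pat_{\alpha,V_i}$, and it suffices to identify this block. By the same statement, for $1\le k\le m$ the set $S_k+i$ is a block of a partition $\Pat$ of $V_i$ that is optimal at $\mu_k$. Lemma~\ref{lemma:sweep}(a) and (c), applied to $V_i$, give $\Pat_{\beta,V_i}\preceq\Pat\preceq\Pat_{\alpha,V_i}$ for $\beta<\mu_k\le\alpha$. Comparing the blocks of $i$, we get, for $0\le k\le m$,
\[
S_k\subseteq T_\alpha\subseteq S_{k+1}\quad\text{if }\mu_k\le\alpha<\mu_{k+1}.
\]
Fix such an $\alpha$. Both $S_k$ and $T_\alpha$ are unions of blocks of $\Pat_k$, so $T_\alpha=S_k\cup\TX^*$ for some $\X^*\subseteq\D_k$. The blocks of $\Pat_k$ are tight for $\xv_\alpha$, so every $\X\subseteq\D_k$ satisfies
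\[
h_\alpha(S_k\cup\TX)-h_\alpha(S_k)=e_k(\X)-\alpha|\X|.
\]
Hence $\X^*$ is the largest minimizer of the right-hand side, which is $\{C\in\D_k\colon z_C\le\alpha\}$.
\end{IEEEproof}

\begin{example}
Add user $5$ in Example~\ref{ex:one}. The functions $h_4$ and $h_7$ are minimized by $S_1=\emptyset$ and $S_2=V_4$. The only nonempty $\D_k$ is $\D_1=\{\{1,2\},\{3\},\{4\}\}$. The function $e_1$ takes the values $6,8,8$ on single blocks, $13,13,15$ on pairs and $19$ on $\D_1$, so $\zv=(6,6.5,6.5)$. User $5$ therefore joins $\{1,2\}$ at $\alpha=6$, and all users merge at $\alpha=6.5$, in agreement with \cite{DSR}.
\end{example}

\subsection{Minimum Weighted Sum-rate Problem}

The passage from the PSP to optimal rates is known \cite{Ding18}. We include a proof for completeness.

\begin{corollary}\label{coro:rate}
Let $f=H$, and let $\alpha^{(1)}$ be the largest critical point of $V$. Then $\RACO(V)=\alpha^{(1)}$ and $\RNCO(V)=\lceil\alpha^{(1)}\rceil$. At these values of $\alpha$, the vector $\rv_\alpha$ is optimal in the respective model. If $w_1\le\dots\le w_n$, it also minimizes $\sum_jw_jy_j$ over the optimal rate vectors $\yv$.
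\end{corollary}
\begin{IEEEproof}
If $y(V)=\alpha$, then $V$ is tight and \eqref{eq:SW} reads $y(X)\le f_\alpha(X)$. So the achievable vectors of sum-rate $\alpha$ are the $\alpha$-bases in which $V$ is tight. By Lemma~\ref{lemma:tight}(b), they exist exactly when $\Pat_{\alpha,V}=\{V\}$, that is, when $\alpha\ge\alpha^{(1)}$, and then $\rv_\alpha$ is one of them. By \eqref{eq:greedy}, $\rv_\alpha$ is integral if $\alpha$ and $H$ are. Finally, each such $\yv$ satisfies
\[
\sum_jw_jy_j=w_n\alpha-\sum_{i<n}(w_{i+1}-w_i)\,y(V_i)
\]
and $y(V_i)\le\hat f_\alpha(V_i)=r_\alpha(V_i)$, so $\rv_\alpha$ has the least weighted sum.
\end{IEEEproof}

\subsection{Complexity}

\begin{theorem}\label{theo:main}
For any submodular $f$ and any ordering of $V$, the partitions $\Qat_{\alpha,V_i}$, the values $\hat f_\alpha(V_i)$ and the vector $\rv_\alpha$ can be found for all $\alpha$ and $i$ in $O(|V|\cdot\SFM(|V|))$ time. The same bound holds for the minimum sum-rate and minimum weighted sum-rate problems in both models.
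\end{theorem}
\begin{IEEEproof}
Consider one iteration of Algorithm~\ref{algo:par}. Once the constants in \eqref{eq:monotone} and \eqref{eq:e} are stored, evaluating $h_\alpha$ or $e_k$ takes $O(\gamma+n)$ time. By \eqref{eq:strong} and Theorem~\ref{theo:psfm}(a), step~\ref{step:old} takes $O(\SFM(n))$ time. The sets $S_k$ form a chain, so $\sum_k|\D_k|\le n$ and hence $\sum_k|\D_k|^c\le n^c$. By Theorem~\ref{theo:psfm}(b), all runs of step~\ref{step:norm} together take $O(\SFM(n))$ time.

Lemma~\ref{lemma:sweep}(c) then gives $\Qat_{\alpha,V_i}$. We have $\hat f_\alpha(V_i)=f_\alpha[\Pat_{\alpha,V_i}]$, and \eqref{eq:greedy} gives $r_{\alpha,i}$. Each of these has $O(n)$ pieces in $\alpha$, so the remaining work is $O(n^2)$ operations and evaluations of $f$. There are $n-1$ iterations. The last claim follows from Corollary~\ref{coro:rate}, with the users sorted by weight.
\end{IEEEproof}

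\section{Related Problems}
\label{sec:related}

The applications in \cite[Section~IV]{DSR} use only the PSP, so Theorem~\ref{theo:main} covers them. They include the secret capacity $H(V)-\RACO(V)$ \cite{CN04}, minimum average cost clustering \cite{NKI10} and information-theoretic clustering \cite{Chan16}.

For network strength, $f$ is the cut function of a graph. Then $h_\alpha$ and $e_k$ are cut functions plus modular terms, and the parametric flow algorithms of \cite{GGT89} replace Theorem~\ref{theo:psfm}. Step~\ref{step:old} is a given sequence of minimum cut problems with monotone terminal capacities. The networks of step~\ref{step:norm} share only their terminals and have capacities linear in $\alpha$, so one run finds all their breakpoints. This recovers the bound of $O(|V|)$ push-relabel maximum flows in \cite{Kol10,DSR}.

\section{Distributed Computation}
\label{sec:distr}

In Algorithm~\ref{algo:par}, the constant $f(V)$ only shifts the parameter, and it disappears if we use $\lambda=f(V)-\alpha$. Iteration $i$ then needs only the PSP of $V_{i-1}$ and the values of $f$ on subsets of $V_i$. User $i$ can run it in $O(\SFM(|V|))$ time, obtain its own rate from \eqref{eq:greedy}, and hand the new PSP to user $i+1$. This is the guarantee of \cite[Section~V]{DSR}, and no rate vector needs to be forwarded.

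\section{Conclusion}

We gave short proofs of the strict strong map property and the $O(|V|\cdot\SFM(|V|))$ bound of \cite{DSR}. Raising one rate per block shows that the PSP is a chain and that it encodes a monotone base. With this base, adding a user takes one strong map sequence and a family of minimum-norm bases on disjoint sets. As in \cite{DSR}, the bound refers to SFM algorithms that have a parametric version. We do not know whether $O(|V|)$ calls to an arbitrary SFM algorithm suffice.

\appendix[Proof of Lemma~\ref{lemma:tight}]

(a) By submodularity, the slacks of the union and the intersection add up to at most the sum of the two given slacks, which is zero. Neither is negative.

(b) For a partition $\Pat$ of $W$, the difference $f_\alpha[\Pat]-x(W)$ is the total slack of its blocks. It is nonnegative, and it is zero exactly when all blocks are tight. The maximal tight sets cover $W$ and are disjoint by (a). So they form an optimal partition, which every optimal partition refines.

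(c) The slack of $X+i$ is $h(X)-\min h$, and the slacks of the subsets of $W$ are unchanged.

(d) Use the base in (c). If $S$ minimizes $h$, then $S+i$ is tight. By (a), it stays tight when we add the blocks of $\Pat_{\alpha,W}$ that meet $S$. The other blocks are tight too, so the partition is optimal by (b). By (c), the maximal tight set containing $i$ is $T+i$, where $T$ is the largest minimizer of $h$. Every other maximal tight set lies in $W$ and is therefore a block of $\Pat_{\alpha,W}$. Hence $T$ is the union of the remaining blocks, and merging them with $i$ gives $\Pat_{\alpha,V_i}$. \hfill\IEEEQED

\end{document}
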